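\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\Supp}{\mathrm{Supp}\,}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}

\title{Central idempotents of arbitrary graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a ring graded by an arbitrary group or, more generally, by a cancellative monoid. We prove that every central idempotent $f$ of $R$ is split, by orthogonal idempotents of the identity component, into summands whose supports generate finite groups. The orders of these groups are bounded in terms of the number of homogeneous components of $f$. In particular, if the grading group is torsion-free then $f$ lies in the identity component. If $R$ is an algebra over a field then the components of $f$ generate a finite-dimensional subalgebra. Over an algebraically closed field of characteristic zero this subalgebra is a direct sum of twisted group algebras. No non-degeneracy of the grading is assumed.
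\end{abstract}

\section{Introduction}\label{s1}

One of the first questions about a ring is how it decomposes into a direct sum of ideals. For a ring with identity this is a question about central idempotents. If the ring is graded, one wants to know how far these idempotents can be from homogeneous ones.

For group rings the answer is classical. Building on the work of Rudin and Schneider \cite{RS}, Burns \cite{Bu} proved that the support of a central idempotent always generates a finite subgroup. Bovdi and Mihovski \cite{BM} obtained the same result for crossed products, and Bass \cite[Lemma 6.7]{Ba} gave a short proof for commutative group rings. Consequently, over a torsion-free group the central idempotents of all these rings lie in the ring of coefficients.

General graded rings have been considered more recently. In \cite{O1} \"Oinert showed that central idempotents lie in the identity component for a class of non-degenerate gradings by torsion-free groups. In \cite{O2} he extended the theorem of Burns to a $G$-graded ring $R$ in two cases. In the first case $G$ is abelian. In the second, $R_gr\ne0$ for all non-zero components $R_g$ and all non-zero homogeneous $r$, or the same holds on the other side. He deduced similar results for gradings by cancellative semigroups that are commutative or, under the second hypothesis, reversible. He also gave an example, graded by the infinite dihedral group, which shows that the theorem of Burns is false for general gradings.

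These results leave open what happens for an arbitrary grading, even in the following basic case. \emph{If $R$ is graded by a torsion-free group, must every central idempotent of $R$ lie in the identity component?} The known proofs rest on the fact that the support of a central element is closed under conjugation by its own elements. This fails in general, even for finite-dimensional graded simple algebras (see Subsection \ref{ss2}).

In this paper we answer the question affirmatively and find the form of the theorem of Burns that is valid for all gradings. We localize over the identity component of the subalgebra generated by the components of the idempotent. Each localization turns out to be graded by a finite group, and this group is a locally constant function on the spectrum. The argument applies to any cancellative monoid, whether or not it embeds in a group.

Section \ref{s2} contains the definitions and two examples. In Section \ref{s3} we treat twisted group algebras and bound the order of the support group. The local case is settled in Section \ref{s4}. The main result, Theorem \ref{T2}, is proved in Section \ref{s5}, together with its corollaries. In Section \ref{s6} we describe the subalgebra generated by the components of a central idempotent when the scalars form a field.

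\section{Preliminaries}\label{s2}

Throughout, $M$ is a cancellative monoid with identity element $e$. Any group is such a monoid. If $gh=e$ in $M$ then $hgh=h$, so $hg=e$. By a subgroup of $M$ we mean a subgroup of its group of invertible elements. Note that if $H$ is a subgroup, $h\in H$ and $t\notin H$, then $ht,th\notin H$.

Algebras are associative, over a commutative ring $K$ with $1$, and need not have an identity element. The case $K=\mathbb Z$ covers all rings. An algebra $R$ is \emph{$M$-graded} if $R=\bigoplus_{g\in M}R_g$, where the $R_g$ are $K$-submodules with $R_gR_h\subseteq R_{gh}$. For $x\in R$ we denote by $x_g$ its component in $R_g$, and we put
$$
\Supp x=\{g\in M\mid x_g\ne0\},\qquad \Supp R=\{g\in M\mid R_g\neq 0\}.
$$
If $M$ is a group, the subgroup generated by $\Supp x$ is called the \emph{support group} of $x$. An algebra $B$ with $1$, graded by a group $H$, is \emph{strongly $H$-graded} if $1\in B_hB_{h^{-1}}$ for all $h\in H$. We write $Z(\,\cdot\,)$ for the center of a ring or a group.

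We will use centrality through the following rule. For group gradings it is also the starting point of \cite{O2}.

\begin{Lemma}\label{L1}
Let $f$ be a central element of an $M$-graded algebra $R$, and let $r\in R_g$.
\begin{enumerate}
\item[\rm(i)] If $f_tr\ne0$ then $f_tr=rf_s$ for some $s\in M$ with $tg=gs$.
\item[\rm(ii)] If $rf_s\ne0$ then $rf_s=f_tr$ for some $t\in M$ with $tg=gs$.
\end{enumerate}
In particular, all components of $f$ commute with $R_e$.
\end{Lemma}

{\em Proof.} We have $\sum_tf_tr=\sum_srf_s$. By cancellativity, the degrees $tg$ on the left are pairwise distinct, and so are the degrees $gs$ on the right. It remains to compare components. \epf

\subsection{Twisted group algebras}\label{ss1}

Let $C$ be a commutative ring with $1$, let $H$ be a group, and let $\sigma:H\times H\to C^*$ be a $2$-cocycle. The \emph{twisted group algebra} $C^\sigma[H]$ is the free $C$-module with basis $u_h$, $h\in H$, and product $u_gu_h=\sigma(g,h)u_{gh}$. It is graded by $\deg u_h=h$, and cohomologous cocycles give isomorphic graded algebras. Conversely, suppose that an $H$-graded ring $B$ has central identity component $C$ and contains an invertible element $u_h\in B_h$ for every $h$. Then $B_h=Cu_h$, so $B$ is a twisted group algebra over $C$.

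The support group of a central idempotent can be much larger than its support. Let $H=\langle x\rangle$ be cyclic of order $2^d-1$, and consider the element
\begin{equation}\label{e1}
f=x+x^2+x^4+\cdots+x^{2^{d-1}}\in\mathbb F_2[H].
\end{equation}
It is an idempotent with $d$ components, and its support group is $H$.

\subsection{Matrices over a group algebra}\label{ss2}

Let $G$ be the free product of a group $H=\{e,h\}$ of order two and an infinite cyclic group $\langle g\rangle$. Put $a_1=e$, $a_2=g$, and grade $R=M_2(\mathbb C)\otimes\mathbb C[H]$ by
$$
\deg(E_{ij}\otimes x)=a_i^{-1}xa_j,\qquad x\in H.
$$
This algebra is graded simple, see \cite[Theorem 3]{BSZ}. The central idempotent $f=1\otimes\frac12(e+h)$ has support $\{e,h,g^{-1}hg\}$, so its support group is infinite dihedral. However, the idempotents $\varepsilon_i=E_{ii}\otimes e\in R_e$ split $f$ into two summands $\varepsilon_1f$ and $\varepsilon_2f$, whose support groups $H$ and $g^{-1}Hg$ are finite. We are going to show that such a splitting always exists.

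\section{Central idempotents of twisted group algebras}\label{s3}

We start with two known facts and include their short proofs. The first is a special case of \cite[Lemma 6.7]{Ba}.

\begin{Lemma}\label{L2}
Let $B$ be a commutative ring with $1$. Then every idempotent of $B[z,z^{-1}]$ lies in $B$.
\end{Lemma}

{\em Proof.} Write the idempotent as $b+q$, where $b\in B$ and $q$ has zero constant term. Let $I$ be the ideal of $B$ generated by the coefficients of $q$. Laurent polynomials over a domain form a domain, so $I$ lies in every prime ideal of $B$. Being finitely generated, $I$ is nilpotent.

Modulo $I^2$ we have $b^2=b$ and $(2b-1)q=0$. Since $(2b-1)^2=1$ modulo $I^2$, the coefficients of $q$ lie in $I^2$. Hence $I=I^2$, and so $I=0$. \epf

The second fact is Dietzmann's lemma.

\begin{Lemma}\label{L3}
Let $T$ be a finite subset of a group, closed under conjugation by its own elements. If every element of $T$ has order at most $\ell$ then $|\langle T\rangle|\le\ell^{|T|}$.
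\end{Lemma}

{\em Proof.} Order the set $T$ linearly. Any $h\in\langle T\rangle$ is a product of elements of $T$. Among the shortest such products choose the lexicographically least one. Suppose that some factor $t$ stands to the right of a larger factor. Then we can move $t$ to the place of that factor by the rule $xt=t(t^{-1}xt)$, and we obtain a smaller product of the same length. Hence the factors are non-decreasing. Thus $h=t_1^{a_1}\cdots t_r^{a_r}$, where $T=\{t_1<\cdots<t_r\}$, and the bound follows. \epf

In the next theorem the finiteness of $H$ is known \cite{BM}. Our proof also bounds its order. As in the earlier proofs \cite{Bu,O2}, we use the finiteness of conjugacy classes to pass to an abelian grading group.

\begin{Theorem}\label{T1}
Let $k$ be a field, and let $f$ be a non-zero central idempotent of $D=k^\sigma[H]$ with at most $d$ components. Suppose that $T=\Supp f$ generates $H$. Then every element of $H$ has order at most $3^dd!$, and $|H|\le(3^dd!)^d$.
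\end{Theorem}

{\em Proof.} Since $f$ is central,
\begin{equation}\label{e2}
u_h^{-1}f_tu_h=f_{h^{-1}th}\qquad\mbox{for all }h,t\in H.
\end{equation}
Hence $H$ acts on $T$ by conjugation. The kernel of this action is $Z(H)$, so the index $n=|H:Z(H)|$ is at most $d!$.

Consider the free abelian group $\mathbb Z^T$ with basis $[t]$, $t\in T$. Let $\Lambda$ be its subgroup generated by the vectors
\begin{equation}\label{e3}
[s]+[t]-[s']-[t']\quad(st=s't'),\qquad\quad [s]+[t]-[r]\quad(st=r),
\end{equation}
where $r,s,t,s',t'\in T$. The map $[t]\mapsto tH'$ induces an epimorphism of $\mathbb Z^T/\Lambda$ onto the abelianization $H/H'$.

We claim that $\Lambda$ has rank $|T|$. Let $\varphi:\mathbb Z^T\to\mathbb Z$ be a homomorphism vanishing on $\Lambda$, and write $\varphi(t)$ for $\varphi([t])$. We have to show that $\varphi=0$. The equality $st=t(t^{-1}st)$ gives $\varphi(t^{-1}st)=\varphi(s)$ for $s,t\in T$. As $T$ generates $H$, the function $\varphi$ is constant on conjugacy classes. By (\ref{e2}), the coefficients of the Laurent polynomial
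$$
\tilde f=\sum_{t\in T}f_tz^{\varphi(t)}
$$
lie in $Z(D)$.

For $g\in TT$, the number $w(g)=\varphi(s)+\varphi(t)$ does not depend on the factorization $g=st$ with $s,t\in T$. Also $T\subseteq TT$, because $f=f^2$, and $w(g)=\varphi(g)$ for $g\in T$. Therefore
$$
\tilde f^{\,2}=\sum_{g\in TT}(f^2)_g\,z^{w(g)}=\sum_{g\in T}f_gz^{\varphi(g)}=\tilde f.
$$
By Lemma \ref{L2}, $\tilde f$ is a constant. The elements $f_t$, $t\in T$, are linearly independent, so $\varphi=0$, as claimed.

Thus there are $|T|$ linearly independent vectors among (\ref{e3}). Each of them has Euclidean length at most $\sqrt8<3$. By Hadamard's inequality,
$$
|H/H'|\le|\mathbb Z^T:\Lambda|\le3^d.
$$
The transfer from $H$ to the central subgroup $Z(H)$ of index $n$ is the map $h\mapsto h^n$, see \cite[10.1.3]{Ro}. It is a homomorphism to an abelian group, so it factors through $H/H'$. Hence $h^{n|H/H'|}=1$ for all $h\in H$. This gives the first bound, and the second follows from Lemma \ref{L3}. \epf

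\section{Graded rings with a local identity component}\label{s4}

In this section $S$ is an $M$-graded ring with $1\in S_e$. We assume that $C=S_e$ is central in $S$ and is a local ring, with maximal ideal $\fm$.

\begin{Lemma}\label{L4}
\begin{enumerate}
\item[\rm(i)] A homogeneous element of $S$ that is left or right invertible is invertible, and its inverse is homogeneous. The degrees of the invertible homogeneous elements form a subgroup $H$ of $M$.
\item[\rm(ii)] The non-invertible homogeneous elements span a graded ideal $J$, and $S/J$ is a twisted group algebra of $H$ over the field $C/\fm$.
\item[\rm(iii)] If a left ideal $N$ is generated by finitely many homogeneous elements and $N=JN$, then $N=0$.
\end{enumerate}
\end{Lemma}

{\em Proof.} (i) Let $x\in S_g$ and $xy=1$. Taking components of degree $e$, we may assume that $y\in S_h$ with $gh=e$. Then $hg=e$, so $yx$ is an idempotent of $C$. It is non-zero because $xyx=x$. Since $C$ is local, $yx=1$. The other side is symmetric, and the statement about degrees follows.

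(ii) Let $x,x'\in S_g$, and suppose that $(x+x')y=1$ with $y$ homogeneous. Then one of the elements $xy,x'y\in C$ is invertible, so $x$ or $x'$ is invertible by (i). Hence the non-invertible elements of $S_g$ form an additive subgroup $J_g$. If $a,x$ are homogeneous and $ax$ or $xa$ is invertible, then $x$ is invertible by (i). So $J=\bigoplus_gJ_g$ is an ideal, with $J_e=\fm$.

The quotient $S/J$ has support $H$ and central identity component $C/\fm$. It contains an invertible element in each degree $h\in H$, so it is a twisted group algebra by Subsection \ref{ss1}.

(iii) Suppose that $N\ne0$, and choose a minimal set $n_1,\ldots,n_r$ of homogeneous generators. Then $n_1=\sum_ia_in_i$ with $a_i\in J$. Take the components of degree $\deg n_1$. By cancellativity we may assume that all $a_i$ are homogeneous and that $a_1\in J_e=\fm$. Now $1-a_1$ is invertible, so the generator $n_1$ is redundant, a contradiction. \epf

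The next lemma is the key step. It shows that a central idempotent has no components outside $H$.

\begin{Lemma}\label{L5}
Let $f$ be a central idempotent of $S$ with at most $d$ components, where $d\geq1$. Suppose that $S$ is generated by $C$ and the components of $f$. Let $U$ be the set of all $t$ such that $f_t$ is invertible, and let $H$ be as in Lemma \ref{L4}. Then
\begin{enumerate}
\item[\rm(i)] $H$ is generated by $U$, its elements have order at most $3^dd!$, and $|H|\le(3^dd!)^d$;
\item[\rm(ii)] $S_g=0$ for all $g\notin H$;
\item[\rm(iii)] $U$ is empty if and only if $f=0$.
\end{enumerate}
\end{Lemma}

{\em Proof.} (i) The image of $f$ in $S/J$ is a central idempotent with support $U$. Its components generate $S/J$ over $C/\fm$, so $U$ generates $H$. If $U$ is empty then $H=\{e\}$. Otherwise we apply Theorem \ref{T1}.

(ii) Let $N$ be the two-sided ideal generated by all $f_t$ with $t\notin H$. It is graded and is contained in $J$. First we check that
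\begin{equation}\label{e4}
N=\sum_{t\notin H}Sf_t.
\end{equation}
The ideal $N$ is spanned over $C$ by the monomials in the components of $f$ that contain a factor $f_t$ with $t\notin H$. In such a monomial take the last factor of this kind. The monomial then has the form $xf_tr$, where $r$ is homogeneous of some degree $h\in H$. By Lemma \ref{L1}, either $f_tr=0$ or $f_tr=rf_s$ with $s=h^{-1}th\notin H$. This proves (\ref{e4}).

Now write $f=a+b$, where
$$
a=\sum_{t\in H}f_t,\qquad b=\sum_{t\notin H}f_t.
$$
Since $f$ commutes with $a$, we have $ab=ba$. Since $b^2\in N^2$, the equality $f^2=f$ gives
$$
a^2+2ab\equiv a+b\pmod{N^2}.
$$
The elements $a$ and $a^2$ are supported on $H$, while $b$ and $ab$ are supported outside $H$. The ideal $N^2$ is graded, so the congruence splits into
$$
a^2\equiv a,\qquad(2a-1)b\equiv0\pmod{N^2}.
$$
The first of these gives $(2a-1)^2\equiv1$, and then the second gives $b\in N^2$. Hence all components of $b$ lie in $N^2$, that is, $N=N^2\subseteq JN$. By (\ref{e4}) and Lemma \ref{L4}(iii), $N=0$. So $\Supp f\subseteq H$, and (ii) follows.

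(iii) If $U$ is empty then $H=\{e\}$. By (ii), $f=f_e$ is a non-invertible idempotent of the local ring $C$, so $f=0$. The converse is clear. \epf

\section{Description of central idempotents}\label{s5}

We can now prove the main result.

\begin{Theorem}\label{T2}
Let $R$ be an algebra over a commutative ring $K$, graded by a cancellative monoid $M$. Let $f$ be a non-zero central idempotent of $R$, and put $d=|\Supp f|$. Denote by $A$ the subalgebra generated by the homogeneous components of $f$. Then there exist non-zero pairwise orthogonal idempotents $\varepsilon_1,\ldots,\varepsilon_m\in A_e$ and finite subgroups $H_1,\ldots,H_m$ of $M$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Each $\varepsilon_i$ commutes with $A$ and with $R_e$. The sum $\varepsilon=\varepsilon_1+\cdots+\varepsilon_m$ is the identity element of $A$ and is central in $R$.
\item[\rm(ii)] The algebra $\varepsilon_iA$ is strongly $H_i$-graded, and $\Supp(\varepsilon_if)$ generates $H_i$.
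\item[\rm(iii)] The elements of $H_i$ have order at most $3^dd!$, and $|H_i|\le(3^dd!)^d$.
\item[\rm(iv)] If $\varepsilon_iR_g\varepsilon_j\ne0$ then $H_ig=gH_j$.
\end{enumerate}
\end{Theorem}

{\em Proof.} Adjoin to $R$ an identity element of degree $e$, and consider the graded subalgebra $S=K\cdot1\oplus A$ of $K\cdot1\oplus R$. Note that $A$ is an ideal of $S$. By Lemma \ref{L1}, all elements of $S$ commute with $K\cdot1\oplus R_e$. In particular, $C=S_e$ is a central subring of $S$.

For a prime ideal $\fp$ of $C$, the localization $S_\fp$ is an $M$-graded ring with identity component $C_\fp$. Together with the image of $f$, it satisfies the hypotheses of Lemma \ref{L5}. Put
$$
T(\fp)=\{t\mid f_t\ne0\mbox{ in }S_\fp\},\qquad U(\fp)=\{t\mid f_t\mbox{ is invertible in }S_\fp\}.
$$
By that lemma, $U(\fp)$ generates a finite subgroup $H(\fp)$ satisfying the bounds in (iii). Moreover,
\begin{equation}\label{e5}
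U(\fp)\subseteq T(\fp)\subseteq H(\fp)=\Supp S_\fp,
\end{equation}
and $U(\fp)$ is empty if and only if $T(\fp)$ is empty.

We first show that $H(\fp)$ is locally constant on $\Spec C$. Fix $\fp$. If $t\in U(\fp)$ then, clearing denominators, we find homogeneous elements $y,y'\in S$ such that
\begin{equation}\label{e6}
yf_t\in C\setminus\fp,\qquad f_ty'\in C\setminus\fp.
\end{equation}
If $t\in\Supp f$ and $t\notin T(\fp)$, then $f_t$ is annihilated by an element of $C\setminus\fp$. Let $c\in C\setminus\fp$ be the product of the finitely many elements of $C\setminus\fp$ obtained in these two ways. For every prime ideal $\fq$ not containing $c$ we have
$$
U(\fp)\subseteq U(\fq)\subseteq T(\fq)\subseteq T(\fp).
$$
Together with (\ref{e5}), this gives $H(\fq)=H(\fp)$. It also shows that $U(\fq)$ is empty if and only if $U(\fp)$ is empty.

Each $H(\fp)$ is generated by a subset of $\Supp f$, so only finitely many subgroups occur. Hence $\Spec C$ is a disjoint union of open sets $X_0,X_1,\ldots,X_m$ of the following form. The set $X_0$ consists of all $\fp$ with $U(\fp)$ empty. For $i\ge1$, the set $X_i$ is non-empty and $H(\fp)$ takes a constant value $H_i$ on it. This partition corresponds to orthogonal idempotents $\varepsilon_0,\varepsilon_1,\ldots,\varepsilon_m\in C$ with sum $1$, where $\fp\in X_i$ if and only if $1-\varepsilon_i\in\fp$. Property (iii) is already established.

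An element of $S$ that vanishes in all localizations is zero. Therefore $\varepsilon_0A=0$, and $\varepsilon_iS_g=0$ whenever $i\ge1$ and $g\notin H_i$. In particular $m\ge1$, since $f\neq0$.

Let $i\ge1$. By (\ref{e6}), the ideal $A_e$ of $C$ is contained in no $\fp\in X_i$. Hence $A_e+(1-\varepsilon_i)C=C$. Multiplying by $\varepsilon_i$, we get $\varepsilon_i\in A_e$, and so $\varepsilon_iS=\varepsilon_iA$. Similarly, for $h\in H_i$ the ideal $S_hS_{h^{-1}}$ of $C$ is contained in no $\fp\in X_i$, because $S_\fp$ has an invertible element of degree $h$. Hence $\varepsilon_i\in(\varepsilon_iS_h)(\varepsilon_iS_{h^{-1}})$. Finally, for $\fp\in X_i$ we have
$$
U(\fp)\subseteq\Supp(\varepsilon_if)\subseteq H_i.
$$
This proves (ii), and also (i) apart from the centrality of $\varepsilon$.

It remains to examine the Peirce components of $R$. Let $0\ne r\in\varepsilon_iR_g\varepsilon_j$, where $i\ge1$ and $0\le j\le m$. The set $\{c\in C\mid cr=0\}$ is a proper ideal of $C$ containing $1-\varepsilon_i$. So it is contained in some $\fp\in X_i$. Take any $t\in U(\fp)$. By (\ref{e6}) we have $yf_tr\ne0$, and hence $f_tr\ne0$. By Lemma \ref{L1},
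$$
0\ne f_tr=rf_s=r(\varepsilon_jf_s),\qquad\mbox{where }tg=gs.
$$
Thus $\varepsilon_jf_s\ne0$, which forces $j\ge1$ and $s\in H_j$. The set $U(\fp)$ is non-empty, and every element of the finite group $H_i$ is a product of elements of $U(\fp)$. Consequently $\varepsilon_iR\varepsilon_0=0$ for all $i\geq1$, and in the situation of (iv) we have $H_ig\subseteq gH_j$.

The same argument with left and right interchanged gives $\varepsilon_0R\varepsilon_j=0$ for $j\ge1$, and $gH_j\subseteq H_ig$ in the situation of (iv). This proves (iv) and shows that $\varepsilon=1-\varepsilon_0$ is central in $R$. \epf

{\em Remark.} By Subsection \ref{ss2}, the individual idempotents $\varepsilon_i$ need not be central in $R$, and one subgroup does not suffice even if $R$ is graded simple. By (\ref{e1}), the bound for $|H_i|$ cannot be made smaller than $2^d-1$. We do not know the best possible bound.

\medskip

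Our first corollary answers the question stated in the Introduction.

\begin{Corollary}\label{C1}
Let $R$ be a ring graded by a cancellative monoid $M$. Then every element in the support of a central idempotent of $R$ lies in a finite subgroup of $M$. If $M$ has no non-trivial finite subgroups, for example if $M$ is a torsion-free group, then all central idempotents of $R$ lie in $R_e$.
\end{Corollary}

{\em Proof.} For $f\neq0$, Theorem \ref{T2} gives $f=\sum_i\varepsilon_if$ with $\Supp(\varepsilon_if)\subseteq H_i$. \epf

Semigroups without identity present no new cases. If a cancellative semigroup has no identity element then it has no idempotents, and it remains cancellative after an identity $e$ is adjoined. A ring graded by such a semigroup has $R_e=0$. By Theorem \ref{T2}, it has no non-zero central idempotents.

Next we determine the groups for which the theorem of Burns holds for all gradings without any change. For abelian groups the sufficiency is the first main theorem of \cite{O2}.

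\begin{Corollary}\label{C2}
The following conditions on a group $G$ are equivalent:
\begin{enumerate}
\item[\rm(i)] every central idempotent of every $G$-graded ring has a finite support group;
\item[\rm(ii)] the elements of finite order in $G$ form a locally finite subgroup.
\end{enumerate}
\end{Corollary}

{\em Proof.} By Corollary \ref{C1}, (ii) implies (i). Conversely, let $g_1,\ldots,g_r\in G$ have finite order. Grade the direct sum of the group algebras $\mathbb Q[\langle g_i\rangle]$ in the natural way, and let $f$ be the sum of the averaging idempotents of the summands. The support group of $f$ is $\langle g_1,\ldots,g_r\rangle$, so this group is finite by (i). \epf

Instead of restricting the group, one can restrict the ring. Part (i) of the next corollary contains the second main theorem of \cite{O2}. Part (ii) removes the non-degeneracy assumption from the result of \cite{O2} on rings with a prime identity component.

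\begin{Corollary}\label{C3}
Let $R$ be a ring graded by a group $G$, and let $f$ be a central idempotent of $R$. Then the support group of $f$ is finite in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $R_gu\ne0$ for all $g\in\Supp R$ and all non-zero idempotents $u\in Z(R_e)$, or the same holds for $uR_g$.
\item[\rm(ii)] $Z(R_e)$ does not contain two non-zero orthogonal idempotents. This is so, for example, if $R_e$ is prime.
\end{enumerate}
If $R$ is a group ring or a crossed product and $f$ has $d\geq1$ components, then the support group of $f$ has order at most $(3^dd!)^d$.
\end{Corollary}

{\em Proof.} We may assume that $f\ne0$. The support group of $f$ is generated by $H_1,\ldots,H_m$. In case (ii) we have $m=1$.

In case (i), let $g\in\Supp R$ and $1\le j\le m$. Since $\varepsilon$ is central, $0\ne R_g\varepsilon_j=\varepsilon R_g\varepsilon_j$. By Theorem \ref{T2}(iv), $gH_jg^{-1}=H_i$ for some $i$. So conjugation by $g$ permutes the subgroups $H_i$. These subgroups are contained in $\Supp R$, so Lemma \ref{L3} applies to their union. The condition on $uR_g$ is treated symmetrically.

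In a crossed product there is an invertible homogeneous element of each degree, so $\Supp f$ is closed under conjugation. The last statement now follows from Theorem \ref{T2}(iii) and Lemma \ref{L3}. \epf

For rings without identity, direct decompositions need not come from central idempotents. We say that $R$ has \emph{homogeneous local units} if every finite subset of $R$ lies in $uRu$ for some idempotent $u\in R_e$.

\begin{Corollary}\label{C4}
Let $R$ be a ring with homogeneous local units, graded by a torsion-free group. If $R=I\oplus I'$ is a direct sum of two ideals, then $I$ and $I'$ are graded.
\end{Corollary}

{\em Proof.} Let $x\in I$, and choose an idempotent $u\in R_e$ with $x\in uRu$. Write $u=f+f'$ with $f\in I$ and $f'\in I'$. Then $f$ is a central idempotent of the graded ring $uRu$, so $f\in R_e$ by Corollary \ref{C1}. From $x=fx$ we obtain $x_g=fx_g\in I$ for all $g$. The same argument applies to $I'$. \epf

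\section{Algebras over a field}\label{s6}

Over a field, Theorem \ref{T2} reduces the study of a central idempotent to the finite-dimensional case. We use the following standard facts, in which $H$ is a finite group.

\begin{itemize}
\item The groups $H^2(H,V)$ are annihilated by $|H|$. Also, any $2$-cocycle on $H$ with values in the multiplicative group of an algebraically closed field is cohomologous to one whose values are roots of unity.
\item If $|H|$ is invertible in a field $F$, then $F^\sigma[H]$ is semisimple. This is Maschke's theorem for twisted group algebras, see \cite{P}.
\item If a finitely generated algebra over a field is a finite module over a central subalgebra, then this subalgebra is finitely generated. This is the Artin--Tate lemma, see \cite[13.9.10]{MR}.
\end{itemize}

\begin{Theorem}\label{T3}
In the notation of Theorem \ref{T2}, suppose that $K=F$ is a field. Then $A$ is finite-dimensional. If, in addition, $F$ is algebraically closed and all orders $|H_i|$ are invertible in $F$, then $A$ is a direct sum of graded ideals, each isomorphic as a graded algebra to a twisted group algebra $F^\sigma[H_i]$. In this case $A$ is semisimple.
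\end{Theorem}

{\em Proof.} Fix $i$, and put $B=\varepsilon_iA$, $C=B_e$ and $H=H_i$. Then $B$ is generated by the components of its central idempotent $p=\varepsilon_if$, and $C$ is central in $B$.

For $h\in H$, write $1_B=\sum_jx_jy_j$ with $x_j\in B_h$ and $y_j\in B_{h^{-1}}$. Then $B_h=\sum_jx_jC$. So $B$ is a finite $C$-module, and $C$ is a finitely generated $F$-algebra by the Artin--Tate lemma.

Let $\fp$ be a prime ideal of $C$. Let $\Omega$ be an algebraically closed field containing $C/\fp$, and let $\bar F$ be the algebraic closure of $F$ in $\Omega$. The ring $B_\fp$ has an invertible element in each degree $h\in H$, so $B\otimes_C\Omega$ is a twisted group algebra $\Omega^\sigma[H]$. We may choose $\sigma$ with values in roots of unity. Then, as graded algebras,
$$
B\otimes_C\Omega=E\otimes_{\bar F}\Omega,\qquad\mbox{where }E=\bar F^\sigma[H].
$$
The center $Z(E)$ is a finite direct sum of finite-dimensional local algebras with residue field $\bar F$. Each summand remains local after tensoring with $\Omega$. Hence all central idempotents of $E\otimes_{\bar F}\Omega$ lie in $E$.

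In particular, the image of $p$ lies in $E$. The same is then true of the images of its components, and therefore of the image of the whole of $B$. In degree $e$ this means that $C/\fp\subseteq\bar F$. Thus every prime ideal of the finitely generated commutative algebra $C$ is maximal. So $C$ is finite-dimensional, and hence so is $B$. This proves the first statement.

Now let $F$ be algebraically closed and let $|H|$ be invertible in $F$. After splitting $B$ by the primitive idempotents of $C$, we may assume that $C=F\oplus\fm$ is local, with $\fm$ nilpotent. Then $B=C^\sigma[H]$, where $\sigma$ takes values in
$$
C^*=F^*\times(1+\fm).
$$
The group $1+\fm$ has a finite filtration whose factors $\fm^j/\fm^{j+1}$ are vector spaces over $F$. Hence raising to the power $|H|$ is bijective on $1+\fm$, and $H^2(H,1+\fm)=0$. So we may assume that $\sigma$ takes values in $F^*$, that is,
$$
B=C\otimes_FF^\sigma[H].
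$$
By Maschke's theorem, $Z(F^\sigma[H])\cong F^r$ for some $r$, and so $Z(B)\cong C^r$. Since $C$ is local, all idempotents of $Z(B)$ lie in $F^\sigma[H]$. Therefore the components of $p$ lie in $F^\sigma[H]$. They generate $B$, so $B=F^\sigma[H]$, as required. \epf

\end{document}
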